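\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\bG}{\mathbf G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Rea}{Re}

\title{Filtration Laws of Navier--Stokes Flows in Periodic Media\\
and Generalized Forchheimer Equations of Any Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which relations $U=K(G)G$ between the pressure gradient and the mean
velocity in a given direction are produced by steady Navier--Stokes flows in periodic
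porous media. A continuous permeability function $K$ on a bounded interval $[0,R]$ is
a uniform limit of such laws if and only if $0\le K\le K(0)$. Arrays of fixed balls
suffice, and the approximation holds for every solution of the cell problem, with no
restriction on the strength of the inertial effect. Every generalized Forchheimer
equation, of any degree, is obtained in this way, and so are laws in which the flux
falls as the pressure gradient rises. Bundles of packed tubes give the Forchheimer
equations in their isotropic, three-dimensional form.
\end{abstract}

\section{Introduction}\label{intro}

This paper concerns the origin of the nonlinear laws that replace Darcy's law for fast
flows in porous media. The oldest are Forchheimer's two-term, three-term and power
laws, which were fitted to experiments \cite{Forch}. They belong to the family
$g(|U|)U=-\nabla p$, where $U$ is the mean velocity and $g$ is a generalized polynomial
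with non-negative coefficients \cite{ABHI}. Solving for $U$ gives
$U=-K(|\nabla p|)\nabla p$. For slightly compressible fluids this leads to a degenerate
parabolic equation, and Hoang and Kieu \cite{HK} estimated its solutions for
polynomials $g$ of arbitrary degree. In this theory the law is a postulate. We ask
whether it can be produced by the Navier--Stokes equations in the pores, and which other
laws can.

Darcy's law was derived from the Stokes equations by Tartar \cite{Tartar}. When inertia
is kept, the law of a periodic medium is defined by a Navier--Stokes problem in the
periodicity cell. Maru\v si\'c-Paloka and Mikeli\'c \cite{MM} justified this for small
data. Near zero the law is a power series in the pressure gradient, whose terms were
studied in \cite{MA,BMM,BMW}. These results describe small corrections to Darcy's law,
and Forchheimer's term $|U|U$ is not among them. The derivations of that term in
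\cite{Whit,Giorgi,CLQ} are formal. For strong inertia the information is mostly
numerical; see \cite{Jadidi} for a recent account. One general constraint is known. It
goes back to Helmholtz and says that inertia cannot raise the flux above its Darcy value
\cite{FSK,Jadidi}.

We prove that, for flow in a given direction, there is no other constraint. Let $K$ be
continuous on $[0,R]$ with $0\le K\le K(0)$, and let $\delta>0$. We construct a periodic
array of balls in which every solution of the cell problem with pressure gradient
$-Ge_1$ has a mean velocity satisfying
\[
 |U-K(G)Ge_1|\le\delta G\qquad\text{for } 0\le G\le R .
\]
The ratio $K(R)/K(0)$ may be as small as we please, so the inertial drag may dominate.
All generalized Forchheimer laws are included. So are non-monotone laws, which have been
seen in simulations of rigid channel networks \cite{CAM}. We also obtain the isotropic
law $g(|U|)U=-\nabla p$ in $\R^3$, for every $g$, from bundles of tubes. To our
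knowledge the set of attainable laws had not been identified before. The statement is in
the spirit of the closure theorem of Camar-Eddine and Seppecher \cite{CS} for elastic
composites, although the problem here is not variational.

The construction makes the flow regulate itself. A layered drag offers easy paths along
the layers, and a weak flow across the layers sweeps the fluid out of these paths. This
acts as a valve, whose conductance has a Stieltjes representation like that of
Avellaneda and Majda \cite{AM}. The cross flow is driven by small patches of oblique
stripes, which deflect the main flow as the grooves in \cite{Stroock} do. Inertia makes
the deflecting force a rational function of the local speed, and these rational
functions span a dense set. The opening of the valve can therefore be prescribed at each
pressure gradient. Finally the drag is replaced by small balls, by the method of
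\cite{CM,Allaire,DGR}.

The scope of the results should be kept in mind. The medium depends on $K$, $R$ and
$\delta$, and it is not meant to resemble a natural one. We treat steady flows having the
period of the medium, as in the definition of the filtration law, and this period is very
short in the direction of the flow. We claim neither uniqueness nor stability under
longer waves, and we prove no limit theorem for macroscopic boundary value problems. In
the isotropic result the pore space is disconnected, and the flow in each tube is
required to have the period of that tube.

Section \ref{back} sets up the cell problem and proves the necessity of the bound. In
section \ref{valve} we study a planar system with a prescribed force and construct the
valve. In section \ref{thin} we show that the Navier--Stokes equations with a linear drag
generate that force. Section \ref{balls} replaces the drag by balls. The main results,
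Theorems \ref{main} and \ref{iso}, are stated and proved in section \ref{laws}.

\section{Background}\label{back}

The density and the viscosity are both equal to one. A \emph{periodic medium} consists of
a flat three-dimensional torus $Y$ and a non-empty open set $\Omega\subset Y$, the pore
space, with smooth non-empty boundary. It is an \emph{array of balls} if $Y\setminus\Omega$
is a finite union of disjoint closed balls. Given the mean pressure gradient
$\nabla p=-\bG\in\R^3$, the cell problem and the mean velocity are
\begin{equation}\label{cell}
 -\Delta v+v\cdot\nabla v+\nabla\pi=\bG,\quad \dv v=0\ \text{ in }\Omega,\quad
 v=0\ \text{ on }\partial\Omega,\qquad U=\frac1{|Y|}\int_\Omega v\,dx .
\end{equation}

A \emph{Forchheimer polynomial} is a function
$g(s)=a_0+a_1s^{\alpha_1}+\dots+a_Ns^{\alpha_N}$ with real exponents
$0<\alpha_1<\dots<\alpha_N$, coefficients $a_i\ge0$, and $a_0,a_N>0$. The equation
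$g(|U|)U=\bG$ is equivalent to $U=K(|\bG|)\bG$, where $K(\xi)=1/g(s)$ and $sg(s)=\xi$.
Differentiation gives $\xi K'/K=-sg'/(g+sg')$. Hence, as in \cite{ABHI,HK},
\begin{equation}\label{Kprop}
 -aK(\xi)\le\xi K'(\xi)\le0\quad\text{with } a=\frac{\alpha_N}{1+\alpha_N},
 \qquad \lim_{\xi\to0}\xi K'(\xi)=0 .
\end{equation}

We write $\bG=Gn$ with $G\in\R$, $|n|=1$, and $v=Gu$. We also allow a continuous drag
coefficient $m\ge0$. This gives, in a domain $\cD$, the problem
\begin{equation}\label{NS}
 -\Delta u+G\,u\cdot\nabla u+mu+\nabla\pi=n,\quad \dv u=0\ \text{ in }\cD,\qquad
 u=0\ \text{ on }\partial\cD .
\end{equation}
It also makes sense for $G=0$. A solution is a divergence-free $u\in H^1_0(\cD)$ such that
\[
 \int\nabla u:\nabla\phi+G\,b(u,u,\phi)+\int mu\cdot\phi=\int n\cdot\phi,
 \qquad b(u,z,\phi)=\int(u\cdot\nabla z)\cdot\phi ,
\]
for all divergence-free $\phi\in H^1_0(\cD)$. If $\cD$ is a whole torus, then $H^1_0=H^1$
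and we assume $m\not\equiv0$. The form $b$ is bounded on $H^1$, and it is antisymmetric in
its last two arguments when the first is divergence-free. Solutions exist for all $G$ by
the Galerkin method \cite[Chapter II]{Temam}.

\medskip
\textbf{Notation.} (a) We write $x=(x_1,y)$ with $y=(y_1,y_2)\in\R^2$, and
$u=(u_1,u_\perp)$. (b) Functions in $H^1_0$ are extended by zero. (c) $B_r$ is the disc or
ball of radius $r$ centered at the origin. (d) $\|\cdot\|$ is the $L^2$-norm. (e) $C$
denotes constants independent of the solution and of the parameter that is being sent to
its limit.

\begin{lemma}[Helmholtz's bound]\label{Helm}
Let $u$ solve \eqref{NS} in a pore space $\Omega$ with $m=0$, and let $u^0$ be the solution
for $G=0$. Then $0\le\int n\cdot u\le\int n\cdot u^0$, and
$\|\nabla(u-u^0)\|\le C|G|$.
\end{lemma}

\begin{proof}
Testing the equations gives
$\|\nabla u\|^2=\int n\cdot u=\int\nabla u^0:\nabla u$. Hence
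$\|\nabla u\|^2\le\|\nabla u^0\|^2=\int n\cdot u^0$. Also
$\|\nabla(u-u^0)\|^2=-G\,b(u,u,u-u^0)\le C|G|\,\|\nabla(u-u^0)\|$.
\end{proof}

A \emph{tube} of period $\ell$ and radius $W$ is the set $\cT=(\R/\ell\Z)\times\omega$,
where $\omega=B_W\subset\R^2$. A \emph{packed tube} is a tube from which finitely many
disjoint closed balls have been removed; in it we take $m=0$. Smooth, compactly supported,
divergence-free fields are dense among the test fields on a tube. To see this, replace
$\phi$ by $(\phi_1,\theta^{-1}\phi_\perp)(x_1,\theta y)$ with $\theta\downarrow1$ and
mollify.

The \emph{conductance} of a solution of \eqref{NS} in a tube, with $n=e_1$, is
$\Gamma=\ell^{-1}\int u_1\,dx$. We say that a tube with drag $m$, or a packed tube,
\emph{realizes} a function $\kappa\in C([0,R])$ \emph{with accuracy} $\delta$ if
\[
 |\Gamma-\kappa(|G|)|<\delta\qquad\text{for all $|G|\le R$ and all solutions.}
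\]
Every test field on a tube satisfies $\int\phi_\perp=0$. So for a general $n$, a solution
$u$ vanishes if $n_1=0$, and otherwise $u/n_1$ is a solution for the data $(Gn_1,e_1)$.

The next two elementary lemmas are proved in the Appendix.

\begin{lemma}\label{discs}
Suppose $0<\rho\le d/4$ and $d\log(d/\rho)\le1$. Let $S$ be the union of the discs of
radius $\rho$ centered at the points of a translate of $d\Z^2$. Then
$\|\psi\|_{L^2(S)}\le C(\rho/d)\|\psi\|_{H^1(\R^2)}$ with an absolute constant $C$.
\end{lemma}

\begin{lemma}\label{dense}
Let $\Xi\in C_c^\infty(\omega)^2$, and let $f$ be odd, continuous and compactly supported
in $\R$. Then $f(s)\Xi(y)$ is a uniform limit on $\omega\times\R$ of functions of the form
\begin{equation}\label{Fform}
 F(y,s)=-\sum_{l=1}^L a_l(y)^2\,\frac{s\,k_l}{(1+|k_l|^2)^2+s^2},
 \qquad 0\le a_l\in C_c^\infty(\omega),\quad k_l\in\R^2 .
\end{equation}
\end{lemma}

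\section{Control of the axial flow by a cross flow}\label{valve}

In this section we study a planar system for a cross flow $V\in H^1_0(\omega)^2$ and an
axial velocity $w\in H^1_0(\omega)$:
\begin{equation}\label{planar}
\begin{aligned}
 -\Delta V+V\cdot\nabla V+m_0V+\nabla P&=F(y,\tau w),\qquad \dv V=0,\\
 -\Delta w+V\cdot\nabla w+m_0w&=1 .
\end{aligned}
\end{equation}
Here $\tau\in\R$, $m_0\ge0$ is smooth, and $F$ is bounded and continuous. Solutions are
understood in the weak sense. We will choose $\omega$, $m_0$ and $F$ so that
$\int_\omega w$ is close to a given function of $\tau$.

We begin with a one-dimensional problem. For $h\ge1$, $\beta\in[0,1]$ and $\sigma\in\R$,
let $\varphi(t;\beta,\sigma)$ be the $2\pi h$-periodic solution of
\begin{equation}\label{ode}
 -\varphi''+\sigma\varphi'+(1+\beta\cos(t/h))\varphi=1 .
\end{equation}
It is unique, it is smooth in all its arguments, and $\varphi=1$ if $\beta=0$. Let
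$\gamma(\beta,\sigma)$ be its mean value. Fix $\beta_0\in C_c^\infty(B_{1/4})$ with
$0\le\beta_0\le1$ and $\beta_0=1$ on $B_{1/8}$, and put
\[
 \Lambda(\sigma)=\frac1{|B_1|}\int_{B_1}\gamma(\beta_0(z),\sigma)\,dz .
\]

\begin{lemma}\label{Lam}
The function $\Lambda$ is even and continuous. It is strictly decreasing on $[0,\infty)$,
with limit $1$. Moreover $\Lambda(0)\to\infty$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Give the periodic functions the inner product $(\cdot,\cdot)$ defined by the mean value.
The operator $\mathcal A=-\partial_t^2+1+\beta\cos(t/h)$ is positive definite, and
$\mathcal B=\mathcal A^{-1/2}\partial_t\mathcal A^{-1/2}$ is compact and skew-adjoint. With
$\psi=\mathcal A^{-1/2}1$ we have
\[
 \gamma(\beta,\sigma)=((I+\sigma\mathcal B)^{-1}\psi,\psi)
 =((I+\sigma^2\mathcal B^*\mathcal B)^{-1}\psi,\psi).
\]
The kernel of $\mathcal B$ is spanned by $\mathcal A^{1/2}1$, and the projection of $\psi$
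on it has squared norm $(1,1)^2/(\mathcal A1,1)=1$. If $\beta>0$, then $\mathcal A^{-1}1$ is
not constant, so $\psi$ is not in the kernel. By the spectral theorem,
$\gamma(\beta,\cdot)$ is even and decreases to $1$, strictly if $\beta>0$. Integration in
$z$ gives the first two assertions.

Next, $\gamma(1,0)=\max_\phi\,[2(1,\phi)-(\mathcal A\phi,\phi)]$. Take
$\phi=(1+\eta+\cos(t/h))^{-1}$ with $\eta>0$ and let $h\to\infty$. The derivative term
disappears, so $\liminf\gamma(1,0)$ is at least the mean of $(1+\eta+\cos t)^{-1}$. This
mean tends to infinity as $\eta\to0$. Finally $\Lambda(0)\ge\gamma(1,0)/64$.
\end{proof}

Now let $\omega=B_W$ with $W$ large. Fix $\chi_0\in C_c^\infty(B_1)$ with $\chi_0=1$ on
$B_{1/2}$, write $\nabla^\perp=(-\partial_{y_2},\partial_{y_1})$, and define
\[
 m_0=1+\beta_0(y/W)\cos(y_2/h),\qquad V^0=\nabla^\perp[y_1\chi_0(y/W)],\qquad
 \Xi=V^0-\nabla[y_2\chi_0(y/W)] .
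\]
Both $V^0$ and $\Xi$ are fixed smooth functions of $y/W$ with compact support in $\omega$.
On $B_{W/2}$ we have $V^0=(0,1)$ and $\Xi=0$. Thus the force $\Xi$ acts away from the
layers and drives a uniform flow across them.

\begin{proposition}\label{Pvalve}
Let $h\ge1$, and let $f$ be bounded and Lipschitz on $\R$. There is $C=C(h,f)$ such that
the following holds for $W\ge C$. If $|F(y,s)-f(s)\Xi(y)|\le W^{-1/2}$ on $\omega\times\R$
and $|\tau|\le1$, then every solution of \eqref{planar} satisfies
\[
 \Big|\frac1{|\omega|}\int_\omega w\,dy-\Lambda(f(\tau))\Big|\le CW^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $\sigma=f(\tau)$. We have $m_0\ge1$ wherever $\cos(y_2/h)\ge0$. Poincar\'e's inequality
on vertical segments of length $2\pi h$ therefore gives
\begin{equation}\label{coer}
 \|\psi\|_{H^1}^2\le C\int_\omega(|\nabla\psi|^2+m_0|\psi|^2)
 \qquad\text{for }\psi\in H^1_0(\omega),
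\end{equation}
with $C$ independent of $W$. Testing \eqref{planar} with $V$ and $w$, we get
$\|V\|_{H^1}+\|w\|_{H^1}\le CW$.

\textbf{Step 1.} We show that the force is close to $\sigma\Xi$. Let $0\le\zeta\le1$ be a
fixed smooth function of $y/W$, supported in $\{W/4<|y|<W\}$ and equal to one on the
support of $\Xi$. Let $T(s)=\max\{-1,\min\{s,1\}\}$ and $\widehat T(s)=\int_0^sT$, so that
$|\widehat T(s)|\le|s|$. Test the equation for $w$ with $\zeta T(w-1)$. Since $m_0=1$ on the
support of $\zeta$,
\[
 \int\zeta\,(w-1)T(w-1)\le\int\widehat T(w-1)\,V\cdot\nabla\zeta
 -\int T(w-1)\,\nabla w\cdot\nabla\zeta\le CW .
\]
Also $|f(\tau w)-f(\tau)|^2\le C(w-1)T(w-1)$. It follows that
\begin{equation}\label{Fclose}
 \|F(\cdot,\tau w)-\sigma\Xi\|^2\le CW .
\end{equation}

\textbf{Step 2.} The field $Z=V-\sigma V^0$ satisfies, modulo gradients,
\[
 -\Delta Z+V\cdot\nabla Z+\sigma Z\cdot\nabla V^0+m_0Z
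 =F-\sigma m_0V^0+\sigma\Delta V^0-\sigma^2V^0\cdot\nabla V^0 .
\]
The last two terms are $O(1/W)$ pointwise. The difference $V^0-\Xi$ is a gradient, and
\[
 (m_0-1)V^0=\nabla\big[h\beta_0(y/W)\sin(y_2/h)\big]+O(1/W).
\]
By \eqref{Fclose}, the right-hand side is a gradient plus a term of norm at most
$CW^{1/2}$. We test with $Z$ and use \eqref{coer} and $|\nabla V^0|\le C/W$. For large $W$
this gives $\|Z\|^2\le CW$.

\textbf{Step 3.} Let $\vartheta$ be smooth with $\vartheta(0)=0$ and $\vartheta=1$ on
$[1,\infty)$. Put
\[
 w^0(y)=\varphi(y_2;\beta_0(y/W),\sigma)\,\vartheta(W-|y|),\qquad
 r=-\Delta w^0+\sigma V^0\cdot\nabla w^0+m_0w^0-1 .
\]
By \eqref{ode}, $r=O(1/W)$ in $B_{W/4}$ and $r=0$ in $B_{W-1}\setminus B_{W/4}$. In the
remaining annulus $r=O(1)$. Hence $\|r\|^2\le CW$. Moreover $|\nabla w^0|\le C$ and
\[
 (-\Delta+V\cdot\nabla+m_0)(w-w^0)=-r-Z\cdot\nabla w^0 .
\]
Testing with $w-w^0$ gives $\|w-w^0\|^2\le CW$, so $\int|w-w^0|\le CW^{3/2}$. Finally,
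$\varphi-\gamma$ has a bounded periodic primitive in $t$. One integration by parts in $y_2$
gives $\int w^0=|\omega|\Lambda(\sigma)+O(W)$.
\end{proof}

Lemma \ref{Lam} allows us to choose $f$ so as to fit a given function.

\begin{theorem}\label{Tplanar}
Let $K\in C([0,1])$ satisfy $0\le K\le K(0)=1$, and let $0<\delta<1$. There are $W$, $m_0$,
$\Xi$ as above, a number $A_0>0$, and an odd $f\in C_c(\R)$ with the following property.
If $|F-f\,\Xi|\le W^{-1/2}$ and $|\tau|\le1$, then every solution of \eqref{planar}
satisfies
\[
 \Big|\int_\omega w\,dy-A_0K(|\tau|)\Big|<\delta A_0 .
\]
\end{theorem}

\begin{proof}
Choose $h$ with $\Lambda(0)\ge8/\delta$, and put $K_1=\max\{K,2/\Lambda(0)\}$. Then
$|K_1-K|\le\delta/4$. By Lemma \ref{Lam} there is a continuous $f_0\ge0$ on $[0,1]$ with
$\Lambda(f_0)=\Lambda(0)K_1$ and $f_0(0)=0$. Choose an odd, compactly supported Lipschitz
function $f$ with $|\Lambda(f)-\Lambda(f_0)|\le\delta\Lambda(0)/4$ on $[0,1]$. Then apply
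Proposition \ref{Pvalve} with $W$ large, and set $A_0=|\omega|\Lambda(0)$.
\end{proof}

\section{Generation of the cross flow by inertia}\label{thin}

We now derive \eqref{planar} from \eqref{NS} in a tube of short period. Fix the disc
$\omega$, a smooth $m_0\ge0$ on $\overline\omega$, and a function $F$ of the form
\eqref{Fform}. Let
\[
 \cT_\ep=(\R/2\pi\ep\Z)\times\omega,\qquad d=\ep^{1/6},\qquad\rho=\ep^{5/6}.
\]
Denote the mean in $x_1$ by $\langle\cdot\rangle$. In this section integrals over $\cT_\ep$
are divided by $2\pi\ep$. For functions of $y$ they are then integrals over $\omega$.

For $1\le l\le L$, let $S_l$ be the union of the discs of radius $\rho$ which lie in
$\omega$ and have centers in $d\Z^2+(ld/L,0)$. For small $\ep$ the sets $S_l$ are disjoint.
Let $S$ be their union. If $\psi$ is continuous, $\psi^\sharp$ denotes the function on $S$
which equals, on each disc, the value of $\psi$ at the center.

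Fix $0\le\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$. On the disc of $S_l$ with center
$y_*$ put $\chi_l(y)=(d/\rho)\chi((y-y_*)/\rho)$, and put $\chi_l=0$ outside $S_l$. By
Riemann sums,
\begin{equation}\label{Riem}
 \int_\omega\chi_l^2\,\psi^\sharp\,dy\to\int_\omega\psi\,dy
 \qquad\text{for }\psi\in C_c(\omega).
\end{equation}
Define $\xi_l=(1,k_l)\in\R^3$, $\theta_l=\xi_l\cdot x/\ep$ and
$M_l=(2/\ep)^{1/2}a_l^\sharp\chi_l$. The drag coefficient is the smooth non-negative
function
\begin{equation}\label{meps}
 m_\ep=m_0+M+\widetilde m,\qquad M=\sum_lM_l,\qquad
 \widetilde m=\sum_lM_l\cos\theta_l .
\end{equation}
From the definitions and Lemma \ref{discs},
\begin{equation}\label{sizes}
 |\widetilde m|\le M\le C\ep^{-7/6}\mathbf 1_S,\qquad |S|\le C\ep^{4/3},\qquad
 \|\psi\|_{L^2(S)}\le C\ep^{2/3}\|\nabla\psi\|\quad\text{for }\psi\in H^1_0(\omega).
\end{equation}
In particular, $|\int M\psi_1\psi_2|\le C\ep^{1/6}\|\nabla\psi_1\|\|\nabla\psi_2\|$. So the
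patches add no drag in the limit, but $\ep M^2$ has integral of order one.

\begin{theorem}\label{Tthin}
There is $\tau_0>0$, depending only on $\omega$, with the following property. Let
$\ep\to0$ along a sequence, and let $\tau_\ep\to\tau$ with $|\tau_\ep|\le\tau_0$. Let
$u^\ep$ solve \eqref{NS} in $\cT_\ep$ with $m=m_\ep$, $n=e_1$ and $G=\tau_\ep/\ep$. Then
along a subsequence $\langle u^\ep_1\rangle\to w$ in $H^1_0(\omega)$, where $(V,w)$ is a
solution of \eqref{planar}.
\end{theorem}

\begin{proof}
Write $u=u^\ep=\bar u+u'$ with $\bar u=\langle u\rangle$. Let $\mathcal X$ be the space of
divergence-free $\phi\in H^1_0(\cT_\ep)$ with $\langle\phi\rangle=0$. It contains $u'$. For
$\phi\in\mathcal X$,
\begin{equation}\label{PL}
 \|\phi\|\le\ep\|\nabla\phi\|,\qquad
 \big\|\langle|\phi|^2\rangle\big\|\le2\|\phi\|\|\nabla\phi\|\le2\ep\|\nabla\phi\|^2 .
\end{equation}
The first is Poincar\'e's inequality in $x_1$. The second is Ladyzhenskaya's inequality
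\cite[Chapter III, Lemma 3.3]{Temam} for the function
$\langle|\phi|^2\rangle^{1/2}\in H^1_0(\omega)$.

\textbf{Step 1. The oscillating part is small.} Testing \eqref{NS} with $u$ gives
$\|\nabla u\|\le C_\omega$, a constant depending only on $\omega$. On $\mathcal X$ define
the bilinear form
\[
 \mathfrak a(z,\phi)=\int\nabla z:\nabla\phi+G\,b(u,z,\phi)+G\,b(z,\bar u,\phi)
 +\int m_\ep z\cdot\phi .
\]
By \eqref{PL}, $|G\,b(\phi,\bar u,\phi)|\le2\tau_0C_\omega\|\nabla\phi\|^2$. We take
$\tau_0=1/(4C_\omega)$, so that
\begin{equation}\label{acoer}
 \mathfrak a(\phi,\phi)\ge\tfrac12\|\nabla\phi\|^2 .
\end{equation}
Functions of $y$ are orthogonal to $\mathcal X$. Hence \eqref{NS} gives
\begin{equation}\label{osc}
 \mathfrak a(u',\phi)=-\int\widetilde m\,\bar u\cdot\phi\qquad\text{for }\phi\in\mathcal X .
\end{equation}
By \eqref{sizes} and \eqref{PL}, the right-hand side is at most
$C\ep^{-7/6+2/3+1}\|\nabla\phi\|$. Therefore
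\begin{equation}\label{ubounds}
 \|\nabla u'\|\le C\ep^{1/2},\qquad\|u'\|\le C\ep^{3/2},\qquad
 \big\|\langle|u'|^2\rangle\big\|\le C\ep^2 .
\end{equation}

\textbf{Step 2. The mean flow.} Put $w_\ep=\bar u_1$ and $V_\ep=G\bar u_\perp$. For a
divergence-free test field $\phi=\phi(y)$ we have
\begin{equation}\label{mean}
 \int_\omega\big[\nabla\bar u:\nabla\phi+(V_\ep\cdot\nabla\bar u)\cdot\phi
 +(m_0+M)\bar u\cdot\phi-\phi_1\big]
 =G\,b(u',\phi,u')-\int\widetilde m\,u'\cdot\phi .
\end{equation}
By \eqref{sizes} and \eqref{ubounds}, both terms on the right are at most
$C\ep\|\nabla\phi\|$. The choice $\phi=(0,\bar u_\perp)$ gives
$\|\nabla\bar u_\perp\|\le C\ep$. Thus, along a subsequence, $V_\ep\rightharpoonup V$ and
$w_\ep\rightharpoonup w$ in $H^1_0(\omega)$. Taking $\phi=(\psi,0)$ and passing to the
limit, we obtain the equation for $w$ in \eqref{planar}. Taking $\phi=(w_\ep,0)$, we obtain
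\[
 \limsup\int(|\nabla w_\ep|^2+m_0w_\ep^2)\le\int w=\int(|\nabla w|^2+m_0w^2).
\]
So $w_\ep\to w$ strongly in $H^1_0$. Since $\Delta w\in L^{3/2}$, we have
$w\in W^{2,3/2}(\omega)\subset C(\overline\omega)$. Combining these facts with
\eqref{sizes} and \eqref{ubounds} gives
\begin{equation}\label{frozen}
 \|\mathbf 1_S(\bar u-w^\sharp e_1)\|+\|\mathbf 1_S(u-w^\sharp e_1)\|=o(\ep^{2/3}).
\end{equation}

\textbf{Step 3. The leading term of $u'$.} Let $\eta_l=e_1-\xi_l/|\xi_l|^2$, which is
orthogonal to $\xi_l$. Define
\[
 E_l=-\frac{\ep^2M_l\,w^\sharp}{|\xi_l|^2+i\tau_\ep w^\sharp},\qquad
 z=\sum_l\Rea\big(E_le^{i\theta_l}\big)\eta_l
 +\sum_l\Rea\big(i\ep\,(\eta_l\cdot\nabla E_l)e^{i\theta_l}\big)e_1 .
\]
The functions $E_l$ are smooth and depend only on $y$. The second sum cancels the
divergence of the first, so $z\in\mathcal X$. We have
\begin{equation}\label{Ebounds}
 |E_l|+|z|\le C\ep^{5/6}\mathbf 1_S,\qquad|\nabla E_l|\le C\mathbf 1_S,\qquad
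 |\nabla^2E_l|\le C\ep^{-5/6}\mathbf 1_S .
\end{equation}
We claim that
\begin{equation}\label{claim}
 \|\nabla(u'-z)\|=o(\ep^{1/2}).
\end{equation}
Let $\phi\in\mathcal X$. We write $\simeq$ for equality up to an error
$o(\ep^{1/2})\|\nabla\phi\|$, uniformly in $\phi$, and we use \eqref{sizes} and \eqref{PL}
throughout.

By \eqref{Ebounds},
$\nabla z=\sum_l\Rea(i\ep^{-1}E_le^{i\theta_l})\,\eta_l\otimes\xi_l+O(\mathbf 1_S)$.
One integration by parts gives, with an error $O(\ep^{2/3})\|\nabla\phi\|$,
\[
 \int\nabla z:\nabla\phi\simeq
 \sum_l\int\Rea\big(\ep^{-2}|\xi_l|^2E_le^{i\theta_l}\big)\,\eta_l\cdot\phi .
\]
Next, $G\,b(u,z,\phi)=-G\int(u\cdot\nabla\phi)\cdot z$ and $|Gz|\le C\ep^{-1/6}\mathbf 1_S$.
By \eqref{frozen} we may replace $u$ by $w^\sharp e_1$ in this integral. Thus
\[
 G\,b(u,z,\phi)\simeq G\int w^\sharp\,\partial_1z\cdot\phi\simeq
 \sum_l\int\Rea\big(i\ep^{-2}\tau_\ep w^\sharp E_le^{i\theta_l}\big)\,\eta_l\cdot\phi ,
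\]
where the second sum in $z$ contributes $O(\ep^{2/3})\|\nabla\phi\|$. The other two terms
of $\mathfrak a(z,\phi)$ are negligible:
\[
 |G\,b(z,\bar u,\phi)|\le C\ep^{5/6}\|\nabla\phi\|,\qquad
 \Big|\int m_\ep z\cdot\phi\Big|\le C\ep^{4/3}\|\nabla\phi\| .
\]
By \eqref{frozen} again,
$\int\widetilde m\,\bar u\cdot\phi\simeq\int\widetilde m\,w^\sharp\phi_1$. We add these
relations and use the definition of $E_l$:
\[
 \mathfrak a(z,\phi)+\int\widetilde m\,\bar u\cdot\phi
 \simeq\sum_l\int M_lw^\sharp\cos\theta_l\,(e_1-\eta_l)\cdot\phi
 =\sum_l\frac{\ep}{|\xi_l|^2}\int M_lw^\sharp\,\nabla(\sin\theta_l)\cdot\phi .
\]
Since $\dv\phi=0$, the gradient can be moved to $M_lw^\sharp$. As
$|\nabla(M_lw^\sharp)|\le C\ep^{-2}\mathbf 1_S$, the result is
$O(\ep^{2/3})\|\nabla\phi\|$. By \eqref{osc} we conclude that
$\mathfrak a(u'-z,\phi)\simeq0$. Now \eqref{claim} follows from \eqref{acoer}.

\textbf{Step 4. The transverse force.} In \eqref{mean} take $\phi=(0,\Phi)$ with
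$\Phi\in C_c^\infty(\omega)^2$ divergence-free, and multiply by $G$. The left-hand side
tends to
\[
 \int_\omega\big[\nabla V:\nabla\Phi+(V\cdot\nabla V)\cdot\Phi+m_0V\cdot\Phi\big].
\]
On the right, $|G^2b(u',\phi,u')|\le C\ep^{-2}\|u'\|^2\to0$. By \eqref{claim},
\[
 \Big|G\int\widetilde m\,(u'-z)\cdot\phi\Big|\le C\ep^{-1}\ep^{-1/2}\|u'-z\|\to0 .
\]
The sets $S_l$ are disjoint, and the transverse part of $\eta_l$ is $-k_l/|\xi_l|^2$. Hence
\[
 -G\langle\widetilde m\,z_\perp\rangle
 =\frac{\tau_\ep}{2\ep}\sum_lM_l\,(\Rea E_l)\,\frac{k_l}{|\xi_l|^2}
 =-\sum_l\chi_l^2\,(a_l^\sharp)^2\,
 \frac{\tau_\ep w^\sharp\,k_l}{|\xi_l|^4+(\tau_\ep w^\sharp)^2}.
\]
By \eqref{Riem}, the integral of this field against $\Phi$ tends to
$\int_\omega F(y,\tau w)\cdot\Phi$. This is the equation for $V$ in \eqref{planar}.
\end{proof}

Theorems \ref{Tplanar} and \ref{Tthin}, followed by a dilation, give tubes with a
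prescribed conductance.

\begin{theorem}\label{Ttube}
Let $K\in C([0,R])$ satisfy $0\le K\le K(0)$ and $K(0)>0$, and let $\delta>0$. There are
$c_1,c_2>0$ such that, for every sufficiently large $A$, the tube of radius $c_1A^{1/4}$
and period $c_2A^{-1/2}$ carries a smooth drag $m\ge0$, $m\not\equiv0$, with which it
realizes $AK$ with accuracy $\delta A$.
\end{theorem}

\begin{proof}
We may assume $\delta<K(0)$. Apply Theorem \ref{Tplanar} to $K(R\,\cdot)/K(0)$ and
$\delta/K(0)$. This fixes $\omega$, and hence $\tau_0$. By Lemma \ref{dense} there is $F$
of the form \eqref{Fform} with $|F(y,s)-f(s/\tau_0)\Xi(y)|\le W^{-1/2}$. Put
$A_1=A_0/K(0)$. For this $F$ and $|\tau|\le\tau_0$, every solution of \eqref{planar}
satisfies
\[
 \Big|\int_\omega w-A_1K(R|\tau|/\tau_0)\Big|<\delta A_1 .
\]
For all small $\ep$, the same inequality holds for the conductance of every solution in
$\cT_\ep$ with $m=m_\ep$ and $G=\tau/\ep$. Otherwise Theorem \ref{Tthin} would produce a
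solution of \eqref{planar} that violates it.

If $u$ solves \eqref{NS}, then $\lambda^2u(x/\lambda)$ solves it in the dilated tube, with
drag $\lambda^{-2}m(x/\lambda)$ and parameter $G/\lambda^3$. Its conductance is
$\lambda^4\Gamma$. Take $\lambda^3=\tau_0/(\ep R)$ and $A=\lambda^4A_1$. The new tube
realizes $AK$ on $[0,R]$ with accuracy $\delta A$. Its radius is $\lambda W$ and its period
is $2\pi\ep\lambda=2\pi\tau_0/(R\lambda^2)$. As $\ep$ varies, $A$ takes all large values.
\end{proof}

\section{Replacement of the drag by solid balls}\label{balls}

The limit in this section is the classical one leading to Brinkman's law
\cite{CM,Allaire,DGR}. We give the proof because we need it for periodic domains, variable
density and large data.

Let $\cD$ be a tube or a rectangular torus, and let $m\in C(\overline\cD)$ with $m\ge0$,
$m\not\equiv0$. Consider the cubes of the grid $d\Z^3$ that lie in a fixed fundamental
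domain of $\cD$, and let $x_j$ be their centers. For small $d$, let $\Omega_d$ be obtained
from $\cD$ by removing the closed balls with centers $x_j$ and radii
$r_j=m(x_j)d^3/(6\pi)$. Indices with $r_j=0$ are omitted.

\begin{proposition}\label{Pballs}
Let $d\to0$, $G_d\to G$ and $n_d\to n$. Let $u_d$ solve \eqref{NS} in $\Omega_d$ with zero
drag and data $(G_d,n_d)$. Then a subsequence of $u_d$ converges weakly in $H^1(\cD)$ to a
solution of \eqref{NS} in $\cD$ with drag $m$ and data $(G,n)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\phi\in C_c^\infty(\cD)$ be divergence-free. We construct
divergence-free $\phi_d\in H^1_0(\Omega_d)$ with $\phi_d\rightharpoonup\phi$ in $H^1$ and
\begin{equation}\label{test}
 \int\nabla z_d:\nabla\phi_d\to\int\nabla z:\nabla\phi+\int m\,z\cdot\phi
\end{equation}
whenever $z_d\in H^1_0(\Omega_d)$ are divergence-free and $z_d\rightharpoonup z$ in $H^1$.

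Fix $j$, move $x_j$ to the origin, and write $r=r_j$ and $c=\phi(x_j)$. Put
\[
 \Psi=\Big(\frac{3r}{4|x|}-\frac{r^3}{4|x|^3}\Big)c\times x\quad\text{for }|x|\ge r,\qquad
 \Psi=\tfrac12\,c\times x\quad\text{for }|x|<r .
\]
Then $\curl\Psi$ is continuous and equals $c$ in the ball. Outside the ball it is Stokes'
solution, with pressure $q=3r\,c\cdot x/(2|x|^3)$. On the sphere,
$\partial_{|x|}\curl\Psi-q\,x/|x|=-3c/(2r)$.

Let $\zeta\in C_c^\infty(B_{1/2})$ equal one on $B_{1/4}$. Define
\[
 X_j=\curl(\zeta(x/d)\Psi),\qquad
 f_j=-\Delta X_j+\nabla(\zeta(x/d)q)\quad\text{for }|x|>r .
\]
The field $f_j$ is supported in $d/4\le|x|\le d/2$, and $|f_j|\le Cr/d^3\le C$. By the
divergence theorem, $\int f_j=-6\pi rc=-m(x_j)\phi(x_j)d^3$. Hence
$\sum_jf_j\rightharpoonup-m\phi$ in $L^2$. Also $\|\nabla X_j\|^2\le Cr$ and
$\|X_j\|^2\le Cr^2d$, so $\sum_jX_j\rightharpoonup0$ in $H^1$.

On the ball, $\phi-X_j=\phi-c$. We remove this remainder by
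\[
 Z_j=\curl\Big(\zeta\big(\tfrac{x}{4r}\big)\int_0^1t\,(\phi(tx)-c)\times x\,dt\Big).
\]
This field equals $\phi-c$ on the ball, is supported in $B_{2r}$, and has
$|\nabla Z_j|\le C$. Thus $\sum_jZ_j\to0$ strongly in $H^1$. Set
$\phi_d=\phi-\sum_j(X_j+Z_j)$. Since $z_d$ is divergence-free and vanishes on the balls,
$\int\nabla z_d:\nabla X_j=\int f_j\cdot z_d$. As $z_d\to z$ in $L^2$, we obtain
\eqref{test}.

\textbf{Step 2.} We have $\|z\|\le C\|\nabla z\|$ for divergence-free
$z\in H^1_0(\Omega_d)$ and small $d$. On a tube this is Poincar\'e's inequality. If it
failed on a torus, there would be $z_d$ converging in $H^1$ to a constant $z\ne0$. Then
\eqref{test} with $\phi=z$ would give $|z|^2\int m=0$, which is false.

Therefore $u_d$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly
in $L^4$, and $\phi_d\to\phi$ in $L^4$. We test the equation with $\phi_d$ and pass to the
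limit by \eqref{test}.
\end{proof}

The wall of a tube can in turn be replaced by a large drag. Let
$\cT=(\R/\ell\Z)\times\omega$ have drag $m$. Place it in the torus
$Y=(\R/\ell\Z)\times(\R/D\Z)^2$, where $D$ exceeds the diameter of $\omega$. Extend $m$ to a
continuous non-negative function on $Y$, and put $m^N=m+N\operatorname{dist}(y,\omega)$.

\begin{proposition}\label{Pwall}
Let $N\to\infty$, $G_N\to G$ and $n_N\to n$. Let $u_N$ solve \eqref{NS} in $Y$ with drag
$m^N$ and data $(G_N,n_N)$. Then a subsequence converges weakly in $H^1(Y)$ to a solution
of \eqref{NS} in $\cT$ with drag $m$ and data $(G,n)$.
\end{proposition}

\begin{proof}
The energy identity bounds $\|u_N\|_{H^1}$ and
$N\int\operatorname{dist}(y,\omega)|u_N|^2$. So any weak limit vanishes outside $\cT$ and
belongs to $H^1_0(\cT)$. For test fields in $H^1_0(\cT)$ the term containing $N$ is absent,
and we may pass to the limit.
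\end{proof}

\section{The filtration laws}\label{laws}

\subsection{Flow in a given direction}

We can now characterize the attainable laws.

\begin{theorem}\label{main}
Let $R>0$ and $K\in C([0,R])$. The following statements are equivalent.

{\rm (i)} $0\le K(\xi)\le K(0)$ for all $\xi\in[0,R]$.

{\rm (ii)} For every $\delta>0$ there is a periodic medium in which every solution of
\eqref{cell} with $\bG=Ge_1$ and $0\le G\le R$ satisfies $|U_1-K(G)G|\le\delta G$.

{\rm (iii)} For every $\delta>0$ there is an array of balls in which every solution of
\eqref{cell} with $\bG=(G_1,G_2,G_3)$ and $|\bG|\le R$ satisfies
\begin{equation}\label{law}
 |U-K(|G_1|)G_1e_1|\le\delta|\bG| .
\end{equation}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii). Assume (ii), and let $k_0=|Y|^{-1}\int u^0_1$ be the Darcy
permeability of the medium in the direction $e_1$. Solutions exist for every $G$, so
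Lemma \ref{Helm} gives $-\delta\le K(G)\le k_0+\delta$ on $(0,R]$. Letting $G\to0$ in (ii),
the same lemma gives $|k_0-K(0)|\le\delta$. Since $\delta$ is arbitrary, (i) follows.

Assume (i). After adding a small constant to $K$, we may suppose $K(0)>0$. Take the tube
of Theorem \ref{Ttube}, with $A$ so large that $D=A^{1/2}$ exceeds its diameter, and place
it in $Y=(\R/\ell\Z)\times(\R/D\Z)^2$. If $u$ is a solution in the tube with $n_1\ne0$, its
mean over $Y$ is $A^{-1}\Gamma n_1e_1$. Here $\Gamma$ is the conductance of $u/n_1$, which
is a solution with parameter $Gn_1$. If $n_1=0$, then $u=0$. Hence all solutions in the
tube satisfy
\begin{equation}\label{strict}
 \Big|\frac1{|Y|}\int u\,dx-K(|Gn_1|)\,n_1e_1\Big|<\delta
 \qquad\text{for }|G|\le R,\ |n|=1 .
\end{equation}

The left-hand side is continuous in $(G,n)$ and weakly continuous in $u$, and $(G,n)$
ranges over a compact set. By Proposition \ref{Pwall} and an argument by contradiction,
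\eqref{strict} holds for all solutions in $Y$ with drag $m^N$, once $N$ is large. Fix such
an $N$. In the same way, Proposition \ref{Pballs} shows that \eqref{strict} holds for all
solutions in the corresponding array $\Omega_d$, once $d$ is small. Multiplying by
$G=|\bG|$ gives \eqref{law} for $\bG\neq0$. For $\bG=0$ the only solution is $v=0$.
\end{proof}

Two special cases are worth recording.

\begin{corollary}\label{cor1}
Let $R>0$ and $\delta>0$.

{\rm (i)} For every Forchheimer polynomial $g$ there is an array of balls in which every
solution of \eqref{cell} with $\bG=Ge_1$ and $|G|\le R$ satisfies
$|g(|U|)U-\bG|\le\delta|\bG|$.

{\rm (ii)} Let $0<G<G'$. There is an array of balls in which $0<U'_1\le\delta U_1$, where
$U$ and $U'$ are the mean velocities of any solutions with $\bG=Ge_1$ and $\bG=G'e_1$,
respectively.
\end{corollary}

\begin{proof}
(i) By \eqref{Kprop}, the function $K$ associated with $g$ satisfies condition (i) of
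Theorem \ref{main}. The map $U\mapsto g(|U|)U$ is Lipschitz on bounded sets and sends
$K(|\bG|)\bG$ to $\bG$. So it suffices to apply the theorem with a smaller $\delta$.

(ii) Apply the theorem on $[0,G']$, with a smaller $\delta$, to $K(\xi)=1-\xi/G'$. The
energy identity gives $U_1'>0$.
\end{proof}

\subsection{Isotropic laws}

To obtain laws that are the same in all directions, we use tubes with many orientations.
By a \emph{bundle} we mean a periodic medium whose pore space is a finite disjoint union of
straight packed tubes, each closing up in $Y$ after a whole number of its periods. A
solution of \eqref{cell} in a bundle is \emph{tubewise periodic} if in each tube it has the
period of that tube. Such solutions exist for all $\bG$, since the tubes can be treated
separately.

\begin{theorem}\label{iso}
Let $K\in C([0,R])\cap C^1((0,R])$ satisfy $K(0)>0$ and
\begin{equation}\label{isocond}
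 -3K(\xi)\le\xi K'(\xi)\le0,\qquad\lim_{\xi\to0}\xi K'(\xi)=0 .
\end{equation}
For every $\delta>0$ there is a bundle in which every tubewise periodic solution with
$\bG\in\R^3$, $|\bG|\le R$, satisfies
\[
 |U-K(|\bG|)\bG|\le\delta|\bG| .
\]
In particular, for every Forchheimer polynomial $g$, of any degree, there is a bundle in
which all these solutions satisfy $|g(|U|)U-\bG|\le\delta|\bG|$.
\end{theorem}

\begin{proof}
Put $k(\xi)=3K(\xi)+\xi K'(\xi)$. By \eqref{isocond}, $k$ is continuous on $[0,R]$ and
$0\le k\le3K(0)=k(0)$. Since $(\xi^3K)'=\xi^2k$,
\[
 \frac1{4\pi}\int_{\mathbb S^2}k(|\bG\cdot\nu|)(\bG\cdot\nu)\,\nu\,d\nu
 =\bG\int_0^1t^2k(|\bG|t)\,dt=K(|\bG|)\bG .
\]
Rational directions are dense in the sphere. So a Riemann sum gives primitive vectors
$q_j\in\Z^3$, directions $\nu_j=q_j/|q_j|$, and weights $\mu_j>0$ with $\sum_j\mu_j=1$, such
that
\begin{equation}\label{quad}
 \Big|\sum_j\mu_j\,k(|\bG\cdot\nu_j|)(\bG\cdot\nu_j)\,\nu_j-K(|\bG|)\bG\Big|
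 \le\frac\delta3|\bG|\qquad\text{for }|\bG|\le R .
\end{equation}

Apply Theorem \ref{Ttube} to $k$ and $\delta/3$. By Proposition \ref{Pballs}, for every
large $A$ there is a packed tube of radius $c_1A^{1/4}$ and period $c_2A^{-1/2}$ that
realizes $Ak$ with accuracy $\delta A/3$.

Choose pairwise disjoint closed lines in $\R^3/\Z^3$ with the directions $q_j$; almost
every choice of base points will do. Dilate by a large factor $D$, so that
$Y=\R^3/D\Z^3$ and the $j$-th line has length $D|q_j|$. Choose
\[
 A_j=(1+o(1))\,\mu_jD^2/|q_j|\qquad(D\to\infty)
\]
so that $D|q_j|A_j^{1/2}/c_2$ is an integer. This is possible because that number tends to
infinity. Place along the $j$-th line the packed tube with $A=A_j$. It closes up after a
whole number of periods. The radii are $O(D^{1/2})$, so for large $D$ the tubes are
embedded and disjoint.

Only the component $\bG\cdot\nu_j$ drives the flow in the $j$-th tube. Hence a tubewise
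periodic solution has
\[
 U=\sum_j\frac{|q_j|}{D^2}\,\Gamma_j\,(\bG\cdot\nu_j)\,\nu_j,\qquad
 |\Gamma_j-A_jk(|\bG\cdot\nu_j|)|<\frac\delta3A_j .
\]
Together with \eqref{quad}, this proves the first assertion for large $D$. The second
follows from \eqref{Kprop}, as in Corollary \ref{cor1}.
\end{proof}

Condition \eqref{isocond} also holds for $K(\xi)=1/(1+\xi^2)$. For this law the pressure
equation $p_t=\nabla\cdot(K(|\nabla p|)\nabla p)$ is not parabolic where $|\nabla p|>1$.
Thus the inequalities \eqref{Kprop}, on which the estimates of \cite{HK} rest, are
compatible with the Navier--Stokes equations for every degree, but they do not follow from
them.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{discs}]
Let $B$ be one of the discs, and let $Q$ be the concentric square of side $d$. Consider the
concentric discs of radii $\rho,2\rho,4\rho,\dots$ that lie in $Q$. By Poincar\'e's
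inequality, the means of $\psi$ over two consecutive discs differ by at most
$C\|\nabla\psi\|_{L^2(Q)}$. The mean over the largest is at most
$Cd^{-1}\|\psi\|_{L^2(Q)}$ in absolute value. Applying Poincar\'e's inequality once more on
$B$, we get
\[
 \|\psi\|_{L^2(B)}\le C\rho\big(d^{-1}\|\psi\|_{L^2(Q)}
 +\log(d/\rho)\|\nabla\psi\|_{L^2(Q)}\big)\le C(\rho/d)\|\psi\|_{H^1(Q)} .
\]
Square this and sum over the discs.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dense}]
We first show that the functions $s/(c+s^2)$, $c>1$, span a dense subspace of
$C_0((0,\infty))$. Suppose a finite signed measure $\mu$ on $(0,\infty)$ annihilates them.
The function $\int s\,(c+s^2)^{-1}d\mu(s)$ is analytic in
$c\in\mathbb C\setminus(-\infty,0]$, so it vanishes identically. The Stieltjes inversion
formula gives $\mu=0$, and the Hahn--Banach theorem gives the density.

By oddness, $f$ is a uniform limit on $\R$ of linear combinations of these functions. It
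remains to write $\psi(y)\,s\,e/(c+s^2)$ in the form \eqref{Fform}, for
$\psi\in C_c^\infty(\omega)$, a unit vector $e\in\R^2$ and $c>1$. Choose $t>0$ with
$(1+t^2)^2=c$. Let $0\le\zeta\in C_c^\infty(\omega)$ equal one on the support of $\psi$, and
let $N>\sup|\psi|/t$. Take
\[
 k_1=-te,\quad a_1=\zeta\sqrt{N+\psi/t},\qquad k_2=te,\quad a_2=\zeta\sqrt N .
\]
Then $-a_1^2k_1-a_2^2k_2=\psi e$, as required.
\end{proof}

\end{document}
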